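\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\title{Formal Variety Spectra and Their Jets at All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\renewcommand{\S}{\mathbb S}
\newcommand{\CP}{\mathbb C\mathrm P}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sm}{\wedge}
\newcommand{\cotensor}{\mathbin{\square}}
\newcommand{\range}[2]{{}_{#1}^{#2}}
\newcommand{\ps}[1]{\llbracket #1 \rrbracket}
\newcommand{\Sp}{\textsc{Spectra}_\Gamma}
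\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{abstract}
Peterson's annular tower realizes, in $K(d)$--local spectra, the cotangent space of a space whose Morava $E$--theory is a formal curve, provided that $p \gg d$. We remove the condition on $p$ and compute the layers of the tower for formal varieties of every dimension. We then prove that formal varieties of dimension at most $r$ have functorial tangent spectra if and only if $r<p$. Their higher infinitesimal neighborhoods are realized functorially when $2r \le p+1$, and for $H$--spaces exactly when $r<p$.
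\end{abstract}

\maketitle

\section{Introduction}

Fix a formal group $\Gamma$ of height $1 \le d<\infty$ over a perfect field of characteristic $p$, and let $E$ be its Morava $E$--theory. For many spaces $X$, the ring $E^0X$ is the ring of functions on a recognizable formal scheme $X_E$. One can then ask which constructions on $X_E$ come from constructions on the $\Gamma$--local spectrum $C=\Sigma^\infty_+X$.

Peterson~\cite{Peterson} studied this question for the cotangent space of a curve. For a pointed space $X$, he formed the cotensor powers $C\range k\infty = M^{\cotensor_C k}$ of $M=\Sigma^\infty X$ and arranged them into the \textit{annular tower}
\[
C=C\range0\infty \to C\range1\infty \to C\range2\infty \to\cdots,
\qquad C\range kk=\fib(C\range k\infty\to C\range{k+1}\infty).
\]
His main theorem says that $E^0C\range11\cong T_0^*X_E$ and $C\range kk\simeq (C\range11)^{\sm k}$, under two hypotheses: that $p\gg d$, and that $X_E$ is a formal curve. We remove the first hypothesis, as he expected one could, and determine how far the second can be relaxed.

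\begin{definition*}
A pointed space $X$ is a \textit{formal variety of dimension $r$} if $E^1X=0$ and $E^0X\cong E^0\ps{x_1,\dots,x_r}$ as $E^0$--algebras. After a translation we may assume that the $x_i$ generate the ideal $I$ of the basepoint. We write $V=I/I^2=T_0^*X_E$. A \textit{jet filtration} of $X$ is a sequence of $\Gamma$--local spectra $F_0\to F_1\to\cdots$ with colimit $C$, such that restriction induces isomorphisms
\[
E^*X/I^{k+1}E^*X\cong E^*F_k .
\]
\end{definition*}

Let $\cV_r$ be the $\infty$--category of formal varieties of dimension at most $r$ and pointed maps. Let $\cH_r$ be the $\infty$--category of such spaces equipped with an $H$--space structure, that is, an extension of the fold map $X\vee X\to X$ over $X\times X$. All functors below are functors of $\infty$--categories.

\begin{theorem*}
The following hold for every prime $p$ and every height $d$.
\begin{enumerate}
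\item For a formal variety $X$ of any dimension, there are natural identifications
\[
C\range kk\simeq (C\range11)^{\sm k},\qquad
E^*C\range11\cong E^*\otimes_{E^0}\bigoplus_{j\ge1}\Lambda^jV,
\]
with $\Lambda^jV$ in degree $1-j$. For a formal curve, $E^0C\range11\cong T_0^*X_E$.
\item There is a functor $T$ from $\cV_r$ to $\Gamma$--local spectra with a natural isomorphism $E^*T(X)\cong E^*\otimes_{E^0}T_0^*X_E$ if and only if $r<p$. For $r<p$ it can be chosen so that, naturally in $X$,
\[
C\range11\simeq\bigvee_{j=1}^r\Sigma\Sym^j(\Sigma^{-1}T).
\]
\item There is a functorial jet filtration on $\cH_r$ if and only if $r<p$. There is one on all of $\cV_r$ if $2r\le p+1$. In both cases it can be chosen so that $F_k/F_{k-1}\simeq\Sym^kT$ for $k<p$.
\end{enumerate}
\end{theorem*}

For curves, part (1) is Peterson's theorem with no condition on the prime. The bound $2r\le p+1$ in part (3) is optimal when $p\le3$. For $p\ge5$, we have not decided whether $\cV_r$ has a functorial jet filtration in the range $(p+1)/2<r<p$.

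The proofs concern the loop group $H=\S\cotensor_C\S$ of the coalgebra $C$. Its cohomology is an exterior algebra on $V$, and its bar construction is $C$. When $r<p$, a power map separates the exterior degrees, and the first summand gives $T$. To obtain jets we must make the resulting filtration of $H$ coherently multiplicative. This only involves operations of arity less than $r$. The main point is that the dual of $H$ is a free commutative algebra through a range, and that range covers these arities when $2r\le p+1$.

The Theorem applies in particular to Eilenberg--Mac Lane spaces.

\begin{corollary*}
If $1\le q\le d$ and $\binom{d-1}{q-1}<p$, then $K(\Z_p,q+1)$ has a tangent spectrum and a jet filtration. For instance, this holds for $K(\Z_p,3)$ whenever $2\le d\le p$.
\end{corollary*}

\begin{corollary*}
At every prime, the tangent spectrum $T$ of $K(\Z_p,d+1)$ is invertible, and $\Sigma^\infty_+K(\Z_p,d+1)$ is built $\Gamma$--locally from one cell $T^{\sm k}$ for each $k\ge0$. At every odd prime, $T$ is equivalent to Westerland's determinantal sphere.
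\end{corollary*}

\subsection{Earlier work}

The annular tower, and its interpretation by Koszul duality, are due to Peterson. His hypothesis $p\gg d$ enters through a spectral sequence for the homology of an inverse limit, and through the detection of invertible spectra by their Morava modules. Barthel and Pstr\k{a}gowski~\cite{BP} have since studied the $E$--homology form of that spectral sequence at all primes. We use instead the pro-constancy arguments of Mathew~\cite{Mathew}. Related convergence results for Eilenberg--Moore spectral sequences are due to Jeanneret--Osse~\cite{JO} and Bauer~\cite{Bauer}. Lurie's dualizing line~\cite[Section 4.2]{Elliptic} is an analogue of $C\range11$ for formal curves over an $E_\infty$--ring. Determinantal spheres at small primes were constructed by other means in \cite{Westerland} and \cite{BBGS}.

The use of power maps to separate exterior degrees is the idea behind the Hodge decomposition of Hochschild homology~\cite{Loday}. Bounds on the rank in terms of $p$ are familiar there~\cite{AV} and in the theory of finite $H$--spaces~\cite{CN}. We borrow the method of truncating additive presheaves from obstruction theory in the style of Goerss--Hopkins~\cite{GH} and Hopkins--Lurie~\cite{Brauer}. Our negative result is in the spirit of Carlsson's counterexample to the existence of equivariant Moore spaces~\cite{Carlsson}.

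\subsection{Notational conventions}

We write $\Sp$ for the $\infty$--category of $\Gamma$--local spectra, and $K$ for the Morava $K$--theory of $\Gamma$. The sphere $\S$, suspension spectra, and smash products and colimits in $\Sp$ are all implicitly localized. We write $\Sym^jY=(Y^{\sm j})_{h\Sigma_j}$. For $j<p$ this is the summand of $Y^{\sm j}$ cut out by the symmetrizing idempotent. We enlarge the universe whenever a category needs to be regarded as small.

\section{Homotopical coalgebras and their loop groups}

\subsection{Computational tools}

We use three standard facts.

\begin{enumerate}
\item[(a)] The functor $\Hom_E(-,E)$ is conservative on $\Gamma$--local $E$--modules. Indeed, if it kills $N$, then the $K_*$--linear dual of $\pi_*(K\sm_EN)$ vanishes. Likewise $E^*$ is conservative on $\Sp$~\cite[Proposition 2.5]{HS}.
\item[(b)] Call $Y\in\Sp$ \textit{free} if $E\sm Y$ is a finite wedge of suspensions of $E$ as an $E$--module. Free spectra are dualizable~\cite[Theorem 8.6]{HS}. They are closed under finite wedges, retracts, smash products and duals, and $E^*$ has K\"unneth isomorphisms on them.
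\item[(c)] The thick tensor ideal of $\Sp$ generated by $E$ contains $\S$. This is the theorem of Hopkins and Ravenel~\cite[Chapter 8]{Ravenel}; see \cite[Proposition 10.10]{Mathew}.\footnote{It is usually stated for the theory $E_d$ of the Honda formal group. In general $K(d)_*E$ is even and nonzero, so $E_d\sm E$ is a nonzero pro-free $E_d$--module~\cite[Proposition 8.4]{HS}. It therefore has $E_d$ as a retract.}
\end{enumerate}

Smash products do not commute with totalizations, so we form cotensor products in pro-objects. It is convenient to reverse the arrows and set
\[
\cI=\Ind(\Sp^{\op}).
\]
This is a stable symmetric monoidal $\infty$--category with unit $\one$, whose tensor product preserves colimits in each variable. It contains $\Sp^{\op}$ as a thick symmetric monoidal subcategory, whose objects we call \textit{constant}. If the colimit in $\cI$ of a diagram of constant objects is constant, then it is the limit of the corresponding diagram in $\Sp$. Define $\cI_E$ in the same way from $\Gamma$--local $E$--modules. Base change $\cI\to\cI_E$ is symmetric monoidal and preserves colimits.

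\begin{lemma}\label{Descent}
An object $Y\in\cI$ whose image in $\cI_E$ is constant is itself constant.
\end{lemma}
\begin{proof}
The spectra $Z\in\Sp$ for which $Z\otimes Y$ is constant form a thick tensor ideal. Forgetting the module structure shows that it contains $E$. By (c), it contains $\S$.
\end{proof}

\subsection{Koszul duality}

Let $X$ be a formal variety of dimension $r$. The coaugmented $E_\infty$--coalgebra $C$ is an augmented commutative algebra $A$ in $\cI$. The spectrum $M$ corresponds to the $A$--module $J=\fib(A\to\one)$.

\begin{theorem}\label{LoopGroup}
The object $\one\otimes_A\one$ is constant, and so corresponds to $H=\S\cotensor_C\S$. The spectrum $H$ is free, and it is naturally a group object in $E_\infty$--coalgebras. There is a natural isomorphism of Hopf algebras
\[
E^*H\cong E^*\otimes_{E^0}\Lambda V,
\]
where $V$ is primitive and lies in degree $-1$.
\end{theorem}
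\begin{proof}
We first work in $\cI_E$. On constant objects the spectrum of maps out of $\one$ is $\Hom_E(-,E)$, and its value on $A$ has homotopy ring $E^{-*}X$. Let $A/x_i$ be the cofiber of $x_i\colon A\to A$. Since $x_i$ vanishes at the basepoint, there is a map of cofiber sequences of $A$--modules
\begin{equation}\label{Comparison}
(A\xrightarrow{x_i}A\to A/x_i)\longrightarrow(J\to A\to\one).
\end{equation}
Multiplying the right-hand components gives
\[
A/x_1\otimes_A\cdots\otimes_AA/x_r\to\one.
\]
Both sides are constant. The sequence $x_1,\dots,x_r$ is regular with quotient $E^*$, so this map is an equivalence by (a). Apply the symmetric monoidal functor $\one\otimes_A-$. We find that the product of the maps
\[
\one\oplus\Sigma\one\simeq\one\otimes_AA/x_i\to\one\otimes_A\one
\]
is an equivalence $(\one\oplus\Sigma\one)^{\otimes r}\simeq\one\otimes_A\one$.

By Lemma~\ref{Descent}, $\one\otimes_A\one$ is constant in $\cI$. The equivalence also shows that $H$ is free, and that $E^*H$ has as a basis the square-free monomials in classes $\xi_1,\dots,\xi_r\in E^{-1}H$. This ring is graded-commutative and torsion-free. Hence $\xi_i^2=0$, including when $p=2$.

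The Amitsur complex of $A\to\one$ is a cogroup object in commutative algebras of $\cI$. Its terms $(\one\otimes_A\one)^{\otimes n}$ are constant. Reversing arrows makes $H$ a group object in $E_\infty$--coalgebras, and in particular an augmented $A_\infty$--ring. It also gives a map of coalgebras
\[
BH=|H^{\sm\bullet}|\to C.
\]

Put $\overline H=\fib(H\to\S)$. The object $\one\otimes_AJ=\fib(\one\to\one\otimes_A\one)$ corresponds to $\Sigma\overline H$. The map $J\to\one\otimes_AJ$ corresponds to a map
\[
\beta\colon\Sigma\overline H\to M,
\]
which is the map induced by $BH\to C$ on the reduced $1$--skeleton. By \eqref{Comparison}, and after adjusting signs, $\beta^*x_i=\xi_i$. The homomorphism $\beta^*$ is $E^0X$--linear, where $E^0X$ acts on the target through the augmentation. It therefore induces a natural injection $V\to E^{-1}H$, with image spanned by the $\xi_i$. Finally, $\beta^*x_i$ extends over the $2$--skeleton of $BH$, which says that $\xi_i$ is primitive.
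\end{proof}

\begin{theorem}\label{Bar}
The map $BH\to C$ is an equivalence. The ideal $I^{k+1}$ restricts to zero on the $k$--skeleton of $BH$.
\end{theorem}
\begin{proof}
The skeletal spectral sequence for $E^*BH$ is the spectral sequence of a cosimplicial ring spectrum, so it is multiplicative. Its $E_1$--page is the cobar complex of the exterior coalgebra $E^*H$. Its $E_2$--page is thus $E^*[y_1,\dots,y_r]$, where $y_i=[\xi_i]$ has filtration $1$ and total degree $0$. This is concentrated in even total degrees, so the spectral sequence collapses and converges strongly.

The image of $x_i$ is detected by $y_i$. Hence $E^*X\to E^*BH$ takes the $I$--adic filtration into the skeletal filtration, and is an isomorphism on associated graded rings. Both filtrations are complete and separated, so it is an isomorphism.
\end{proof}

\subsection{Computation of the annular tower}

We can now prove part (1) of the main Theorem.

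\begin{theorem}\label{Annular}
For every formal variety there are natural equivalences $C\range kk\simeq(\Sigma\overline H)^{\sm k}$, and the map $C\range11\to M$ is $\beta$. For a formal curve, the spectra $C\range0k=\fib(C\to C\range{k+1}\infty)$ form a jet filtration.
\end{theorem}
\begin{proof}
In $\cI$ there are cofiber sequences
\[
J^{\otimes_A(k+1)}\to J^{\otimes_Ak}\to\one\otimes_AJ^{\otimes_Ak}\simeq(\one\otimes_AJ)^{\otimes k},
\]
where the equivalence holds because base change is monoidal. The last term is constant and corresponds to $(\Sigma\overline H)^{\sm k}$. By induction, every $J^{\otimes_Ak}$ is constant. Since it is the colimit of an iterated bar construction, it corresponds to the limit of the iterated cobar construction, which is $C\range k\infty$. This proves the first assertion.

For a curve, $x_1\colon A\to J$ is an equivalence in $\cI_E$. There $J^{\otimes_Ak}\to A$ is multiplication by $x_1^k$, so $E^*C\range0k=E^*X/(x_1^{k+1})$. The Milnor sequence and (a) show that the colimit of the $C\range0k$ is $C$.
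\end{proof}

We record a consequence for later use.

\begin{lemma}\label{Additive}
Let $X$ be a formal variety and an $H$--space. For pointed self-maps $a,b$ of $X$ with product $a\cdot b$, we have $(a\cdot b)\circ\beta\simeq a\circ\beta+b\circ\beta$. In particular, an $m$th power map of $X$ acts on $V$ as multiplication by $m$.
\end{lemma}
\begin{proof}
Stably, the multiplication minus the two projections vanishes on $X\vee X$, and so factors through $X\sm X$. Hence $a\cdot b-a-b$ factors through the reduced diagonal $M\to M\sm M$. The reduced diagonal factors through $M\to M\cotensor_CM$, whose fiber is $\beta$. The last assertion follows because $\beta^*$ is injective on $V$.
\end{proof}

\subsection{Tangent spectra}

Fix a positive integer $g$ which generates $(\Z/p)^\times$.

\begin{theorem}\label{Tangent}
Let $r<p$. On $\cV_r$, the functor $\overline H$ has a summand $W$ with $E^*W=E^*\otimes V$. The iterated coproducts induce a natural equivalence
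\[
H\simeq\bigvee_{j=0}^r\Sym^jW,
\]
and $\Sym^jW\simeq0$ for $r<j<p$.
\end{theorem}
\begin{proof}
Let $\psi$ be the $g$th power map of the group object $H$. It is a natural map of coalgebras, and it multiplies primitive cohomology classes by $g$. It therefore acts on $\Lambda^jV$ as $g^j$. Put
\[
e=\prod_{j=2}^r(\psi-g^j)\colon\overline H\to\overline H.
\]
This map acts as zero on $\Lambda^jV$ for $j\ge2$. It acts invertibly on $V$, because $g\not\equiv g^j\pmod p$ for $2\le j\le p-1$.

Let $W$ be the telescope of $e$, and let $W'$ be the telescope of $\psi-g$, both formed in $\Fun(\cV_r,\Sp)$. By the Milnor sequence, their cohomologies map isomorphically onto the summands $E^*\otimes V$ and $E^*\otimes\Lambda^{\ge2}V$ of $E^*\overline H$. Thus $\overline H\simeq W\vee W'$, and $W$ is free.

Since $V$ lies in odd degree, $E^*\Sym^jW$ consists of the antisymmetric tensors in $E^*\otimes V^{\otimes j}$ when $j<p$. The composite
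\[
H\to H^{\sm j}\to W^{\sm j}\to\Sym^jW
\]
induces the product map, which takes these tensors isomorphically onto $E^*\otimes\Lambda^jV$. The remaining claims follow from (a).
\end{proof}

We call $T=\Sigma W$ the \textit{tangent spectrum} of $X$. The composite $T\to\Sigma\overline H\to M$ induces the projection $I\to I/I^2$ on $E^0$. With Theorem~\ref{Annular}, this proves the positive half of part (2).

\section{Filtered loop groups and jets}

Throughout this section $r<p$. We fix an $\infty$--category $\cD$ with a functor to $\cV_r$, and we look for a jet filtration that is functorial on $\cD$.

\subsection{Definitions and constructions}

Let $\cA$ be the $\infty$--category of functors from $\cD^{\op}$ to free spectra. It is additive, idempotent complete and symmetric monoidal. The dual $R=H^\vee$ is a cogroup object in commutative algebras of $\cA$. Put $U=W^\vee$ and $R_j=\Sym^jU$ for $j<p$. By Theorem~\ref{Tangent}, multiplication gives
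\begin{equation}\label{Splitting}
\bigoplus_{j=0}^rR_j\xrightarrow{\ \simeq\ }R,\qquad\text{and } R_j\simeq0\text{ for }r<j<p.
\end{equation}

Let $\cU$ be the $\infty$--category of additive functors from $\cA^{\op}$ to ordinary connective spectra. It is obtained from $\cA$ by freely adjoining sifted colimits. Under Day convolution it is presentably symmetric monoidal, and the Yoneda embedding $\cA\to\cU$ is fully faithful, additive and symmetric monoidal~\cite[Section 4.8.1]{HA}. We suppress this embedding from the notation. It preserves $\Sym^j$ for $j<p$, since these functors split idempotents. The inclusion of $\cA$ extends to a colimit-preserving symmetric monoidal functor
\[
\rho\colon\cU\to\Fun(\cD^{\op},\Sp).
\]

For a pointed presentably symmetric monoidal $\infty$--category $\mathcal B$, let $\Fil(\mathcal B)$ be the $\infty$--category of diagrams $\cdots\to F^1\to F^0\to F^{-1}\to\cdots$ in $\mathcal B$, with Day convolution. The colimit functor, written $|{-}|$, is symmetric monoidal. For $Y\in\mathcal B$, define $Y(j)$ by $F^iY(j)=Y$ for $i\le j$ and $F^iY(j)=0$ for $i>j$. Then
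\[
\Map(Y(j),Z)\simeq\Map(Y,F^jZ),\qquad Y(i)\otimes Y'(j)\simeq(Y\otimes Y')(i+j).
\]

The cofiber $\overline R$ of $\one\to R$ is a non-counital $A_\infty$--coalgebra in $\cU$, because colimits of coalgebras are computed on underlying objects. By \eqref{Splitting} we have $\overline R\simeq|N|$, where
\[
N=\bigoplus_{j=1}^rR_j(j)\in\Fil(\cU).
\]

\begin{lemma}\label{Reduction}
Suppose that the non-counital $A_\infty$--coalgebra structure on $|N|$ lifts to $N$. Then there is a functorial jet filtration on $\cD$, with $F_k/F_{k-1}\simeq\Sym^kT$ for $k<p$.
\end{lemma}
\begin{proof}
The values of $\rho N$ are dualizable filtered spectra, since $Y(j)^\vee=Y^\vee(-j)$ for free $Y$. Dualize, adjoin a unit, and reindex by $F_k=F^{-k}$. An augmented algebra is the unitalization of its augmentation ideal~\cite[Section 5.4.4]{HA}. We therefore obtain, functorially on $\cD$, a filtered augmented $A_\infty$--ring $\widetilde H$ with $|\widetilde H|\simeq H$ and
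\[
F_k\widetilde H\simeq\bigvee_{0\le j\le \min(k,r)}R_j^\vee.
\]
Let $F_k$ be the $k$th stage of the bar construction $B\widetilde H$. The colimit of the $F_k$ is $BH$, which is $C$ by Theorem~\ref{Bar}.

Passing to associated graded objects commutes with bar constructions. Hence $F_k/F_{k-1}$ has a finite skeletal filtration, whose $n$th layer is
\[
\Sigma^n\bigvee_{\substack{j_1+\cdots+j_n=k\\ 1\le j_i\le r}}R_{j_1}^\vee\sm\cdots\sm R_{j_n}^\vee .
\]
The filtration induced on $E^*H$ is the one by word length, so $E^*\gr\widetilde H$ is again the exterior coalgebra on $V$, with $V$ in weight $1$. The spectral sequence for $E^*(F_k/F_{k-1})$ thus begins with the weight $k$ part of the cobar complex of this coalgebra. Its cohomology is $E^*\otimes\Sym^kV$, concentrated in the layer $n=k$ and in even total degrees.

It follows that $E^*F_k$ is even, and that $E^0F_k$ is free of the same rank as $E^0X/I^{k+1}$. The maps $E^0F_{k+1}\to E^0F_k$ are onto, and hence so is $E^0X\to E^0F_k$. The augmentation ideal of $\widetilde H$ begins in filtration $1$, so $F_k\to BH$ factors through the $k$--skeleton. By Theorem~\ref{Bar}, we obtain a surjection $E^0X/I^{k+1}\to E^0F_k$. Comparing ranks shows that it is an isomorphism.

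Finally, projection to the layer $n=k$ is a map $F_k/F_{k-1}\to T^{\sm k}$ which induces $V^{\otimes k}\to\Sym^kV$ in cohomology. For $k<p$, its composite with $T^{\sm k}\to\Sym^kT$ is therefore an equivalence.
\end{proof}

We will construct the lift one arity at a time. As usual, ``$(-1)$--connected'' means nonempty.

\begin{lemma}\label{Lifting}
Let $\Phi$ be a monoidal functor of $\infty$--categories, and let $Y$ be an object of its source. Suppose that for each $n\ge2$, all homotopy fibers of
\[
\Map(Y,Y^{\otimes n})\to\Map(\Phi Y,(\Phi Y)^{\otimes n})
\]
are $(n-3)$--connected. Then every non-counital $A_\infty$--coalgebra structure on $\Phi Y$ lifts to $Y$.
\end{lemma}
\begin{proof}
A non-counital $A_\infty$--structure is a compatible sequence of non-counital $A_n$--structures. Extending an $A_{n-1}$--structure to an $A_n$--structure amounts to extending a given map $\partial\mathcal K_n\to\Map(Y,Y^{\otimes n})$ over the associahedron $\mathcal K_n$, which is a disc of dimension $n-2$. This description is natural for monoidal functors; see \cite{Stasheff} and \cite[Sections 4.1.4 and 4.1.6]{HA}. For $n=2$, a lift exists because the fibers are nonempty. For $n>2$, the obstruction to lifting the disc relative to its boundary lies in $\pi_{n-3}$ of a fiber.
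\end{proof}

The relevant mapping spaces are easy to describe. We have
\[
\Map(|N|,|N|^{\otimes n})\simeq\prod_{1\le j,j_1,\dots,j_n\le r}\Map_{\cA}(R_j,R_{j_1}\otimes\cdots\otimes R_{j_n})=P_n\times Q_n,
\]
where $P_n$ collects the factors with $j\le j_1+\cdots+j_n$ and $Q_n$ collects the others. The map from $\Map(N,N^{\otimes n})$ is the inclusion of $P_n\times\{0\}$. Since $j\le r$ and $j_1+\cdots+j_n\ge n$,
\begin{equation}\label{HighArity}
Q_n\simeq*\qquad\text{for }n\ge r.
\end{equation}

\subsection{The case of an $H$--space}

\begin{theorem}\label{HSpaces}
For $r<p$, there is a functorial jet filtration on $\cH_r$.
\end{theorem}
\begin{proof}
The $g$th power map of an $H$--space, with a fixed bracketing, is a natural endomorphism $f$ of the forgetful functor $\cH_r\to\cV_r$. It defines a functor to $\cV_r$ from $\cD=\cH_r\times B\N$, where $B\N$ is the category freely generated by one endomorphism. We claim that for this $\cD$ every $Q_n$ is contractible.

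Let $Z=R_{j_1}\otimes\cdots\otimes R_{j_n}$ with $m=j_1+\cdots+j_n<j$. The spectrum of maps $R_j\to Z$ of functors on $\cD^{\op}$ is the fiber of the difference between postcomposition and precomposition with $f$, acting on the spectrum of maps of functors on $\cH_r^{\op}$. The latter spectrum is a limit, over the twisted arrow category, of the free spectra $R_j(X)^\vee\sm Z(X')$, and the difference map is a limit of self-maps of these.

By Lemma~\ref{Additive}, each of these self-maps acts on $E$--cohomology as $g^m-g^j$. This is a unit, since $0<j-m<p-1$. The difference map is therefore an equivalence, which proves the claim. Now apply Lemma~\ref{Lifting} to $|{-}|$, apply Lemma~\ref{Reduction}, and restrict along $\cH_r\to\cD$.
\end{proof}

\subsection{The case of a general space}

Now take $\cD=\cV_r$ and put
\[
s=p-1-r.
\]
An object of $\cU$ is \textit{$s$--connective} if its values have no homotopy below degree $s$, or equivalently if it is an $s$--fold suspension. Such objects are closed under colimits, extensions, and tensor products with arbitrary objects of $\cU$.

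Although $U$ is odd and has small rank, its symmetric powers need not vanish in degrees $k\ge p$. When they are formed in $\cU$, however, they satisfy a connectivity estimate.

\begin{lemma}\label{Connectivity}
For every $k\ge p$, the object $\Sym^kU\in\cU$ is $s$--connective.
\end{lemma}
\begin{proof}
Let $\Sigma_p$ permute the vertices of the simplex $\Delta^{p-1}$. Since the simplex is contractible,
\[
\Sym^pU\simeq(\Delta^{p-1}_+\otimes U^{\otimes p})_{h\Sigma_p}.
\]
Filter the simplex by skeleta. The faces with $i$ vertices form one orbit, with stabilizer $\Sigma_i\times\Sigma_{p-i}$, and $\Sigma_{p-i}$ fixes the face pointwise. The layers of the resulting filtration of $\Sym^pU$ are therefore
\[
(S^{i-1}\otimes U^{\otimes i})_{h\Sigma_i}\otimes\Sym^{p-i}U,\qquad1\le i\le p.
\]
If $i\le s$, then $r<p-i<p$, and the layer vanishes by \eqref{Splitting}. If $i>s$, then the layer is $s$--connective because $S^{i-1}$ is. This settles the case $k=p$.

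In general write $k=mp+t$, with $m\ge1$ and $0\le t<p$. The subgroup $G=(\Sigma_p\wr\Sigma_m)\times\Sigma_t$ has index prime to $p$ in $\Sigma_k$, and
\[
(U^{\otimes k})_{hG}\simeq\Sym^m(\Sym^pU)\otimes\Sym^tU
\]
is $s$--connective. Homotopy orbits in $\cU$ are computed valuewise, and the values of $U^{\otimes k}$ are $p$--local. The transfer thus shows that $(U^{\otimes k})_{hG}\to\Sym^kU$ is valuewise onto in integral homology. The Hurewicz theorem finishes the proof.
\end{proof}

Let $\cU_{<s}\subset\cU$ consist of the functors whose values have homotopy only in degrees less than $s$. Valuewise truncation $\tau\colon\cU\to\cU_{<s}$ is a localization compatible with the tensor product~\cite[Section 2.2.1]{HA}. Thus $\cU_{<s}$ is presentably symmetric monoidal, and $\tau$ is symmetric monoidal and preserves colimits. By the Yoneda lemma,
\begin{equation}\label{TruncatedMaps}
\Map(\tau Y,\tau Z)\simeq\tau_{<s}\Map_{\cA}(Y,Z)\qquad\text{for }Y,Z\in\cA.
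\end{equation}

\begin{lemma}\label{TruncatedLift}
The non-counital $A_\infty$--coalgebra structure on $\tau\overline R\simeq|\tau N|$ lifts to $\tau N\in\Fil(\cU_{<s})$.
\end{lemma}
\begin{proof}
By \eqref{Splitting} and Lemma~\ref{Connectivity}, the map of augmented commutative algebras $\bigoplus_{k\ge0}\Sym^kU\to R$ becomes an equivalence after applying $\tau$. So $\tau R$ is the free commutative algebra on $\tau U$ in $\cU_{<s}$.

Let $\cR$ be the free commutative algebra on $(\tau U)(1)$ in $\Fil(\cU_{<s})$. Its underlying filtered object is $\one\oplus\tau N$, and $|\cR|\simeq\tau R$. The space of augmented algebra maps $\cR^{\otimes m}\to\cR^{\otimes n}$ is
\[
\Map(\tau U,F^1(\cR^{\otimes n}))^{\times m}.
\]
Since $F^1(\cR^{\otimes n})$ is the augmentation ideal of $(\tau R)^{\otimes n}$, this is also the space of augmented algebra maps $(\tau R)^{\otimes m}\to(\tau R)^{\otimes n}$. Thus $|{-}|$ is fully faithful on the augmented algebras $\cR^{\otimes n}$, and it preserves their coproducts.

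The cogroup structure on $\tau R$ therefore lifts to $\cR$. In particular $\cR$ is a coaugmented $A_\infty$--coalgebra lifting $\tau R$. The cofiber of its coaugmentation is the required lift.
\end{proof}

\begin{theorem}\label{GeneralJets}
For $2r\le p+1$, there is a functorial jet filtration on $\cV_r$.
\end{theorem}
\begin{proof}
Consider the symmetric monoidal functor
\[
\Phi=(|{-}|,\tau)\colon\Fil(\cU)\to\cU\times_{\cU_{<s}}\Fil(\cU_{<s}).
\]
Lemma~\ref{TruncatedLift} gives a non-counital $A_\infty$--coalgebra structure on $\Phi N$ whose first component is $\overline R$. By \eqref{TruncatedMaps},
\begin{align*}
\Map(\Phi N,(\Phi N)^{\otimes n})
&\simeq(P_n\times Q_n)\times_{\tau_{<s}P_n\times\tau_{<s}Q_n}\tau_{<s}P_n\\
&\simeq P_n\times\tau_{\ge s}Q_n.
\end{align*}
The map to this space from $\Map(N,N^{\otimes n})$ is the inclusion of $P_n\times\{0\}$.

For $n\ge r$, this map is an equivalence by \eqref{HighArity}. For $2\le n\le r-1$, the hypothesis gives
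\[
n\le r-1\le p-r=s+1.
\]
Then $s\ge1$, and every homotopy fiber is equivalent to $\Omega\tau_{\ge s}Q_n$. This space is $(s-2)$--connected, and hence $(n-3)$--connected. Lemma~\ref{Lifting} now lifts the coalgebra structure to $N$, and Lemma~\ref{Reduction} gives the jet filtration.
\end{proof}

\section{Projective spaces, Eilenberg--Mac Lane spaces, and Picard elements}

\subsection{Products of classical projective spaces}

The next result supplies the negative halves of parts (2) and (3), and so completes the proof of the main Theorem. Indeed, for $r\ge p$ a functor on $\cV_r$ or $\cH_r$ restricts to $\cH_p$, and a functorial jet filtration gives a functor $F_1/F_0$ of the kind excluded here.

\begin{theorem}\label{Sharp}
There is no functor $T\colon\cH_p\to\Sp$ with a natural isomorphism $E^*T(X)\cong E^*\otimes_{E^0}T_0^*X_E$.
\end{theorem}
\begin{proof}
Suppose that $T$ exists. Let $Z$ be a topological abelian group modeling $\CP^\infty$, and put $Y=T(Z)$. By (a), $E\sm Y\simeq E$. Let the cyclic group $G=\Z/p$ act trivially on $Z$ and permute the factors of $Z^p$. The diagonal and the sum are equivariant homomorphisms
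\[
Z\to Z^p\to Z,
\]
whose composite is multiplication by $p$. Applying $T$ and taking homotopy orbits factors the map $1\sm T(p)$ as
\[
BG_+\sm Y\to T(Z^p)_{hG}\to BG_+\sm Y.
\]

The inclusion of the first axis induces an equivariant map $G_+\sm Y\to T(Z^p)$. In cohomology it restricts a cotangent vector to each of the $p$ axes, so it is an equivalence. Hence $T(Z^p)_{hG}\simeq Y$.

The module $E^0(BG_+\sm Y)\cong E^0\ps x/[p](x)$ is free of rank $p^d$, and $1\sm T(p)$ acts on it as multiplication by $p$. This injective endomorphism factors through $E^0Y$, which has rank $1$. That is impossible, since $p^d>1$.
\end{proof}

\subsection{Eilenberg--Mac Lane spaces}

For $1\le q\le d$ and every prime $p$, the space $K(\Z_p,q+1)$ is a formal variety of dimension $\binom{d-1}{q-1}$. This is the calculation of Ravenel and Wilson~\cite{RW}; see \cite[Sections 2 and 3]{Ambidexterity} for $E$--theory and for $p=2$. These spaces are $H$--spaces, so Theorems~\ref{Tangent} and~\ref{HSpaces} give the first Corollary of the introduction.

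Now let $q=d$. Then $X=K(\Z_p,d+1)$ is a formal curve, and $T=C\range11$.

\begin{corollary}
At every prime, $T$ is invertible, and $C$ has a jet filtration with layers $T^{\sm k}$. Moreover, $\S\vee\Sigma^{-1}T$ is an augmented $A_\infty$--ring whose bar construction is $C$.
\end{corollary}
\begin{proof}
The spectrum $T$ is free of rank $1$, so it is invertible by \cite[Theorem 1.3]{HMS}. The rest follows from Theorems~\ref{Bar} and~\ref{Annular}.
\end{proof}

\subsection{Comparison with the determinantal sphere}

Let $p$ be odd, and keep $X=K(\Z_p,d+1)$. For $a\in\Z_p$, let $\psi^a$ denote the map induced by multiplication by $a$ on $\Z_p$. We use the following results of Westerland~\cite[Sections 1.1 and 3]{Westerland}; see also \cite[Section 3.4]{Peterson}.

The ring spectrum $C$ has a nonzero localization $C\to L$, which he calls $R_d$. On $K$--homology it inverts a generator of the line of primitives. For $a\in\Z_p^\times$, the map $\psi^a$ extends over $L$. For his topological generator $\gamma$ of $\Z_p^\times$, the spectrum
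\[
\S\langle\det\rangle=\fib(\psi^\gamma-\gamma\colon L\to L)
\]
is invertible. This is his determinantal sphere.\footnote{In his convention the determinant is extended over the Galois group by sending Frobenius to $(-1)^{d-1}$.}

\begin{theorem}
For every odd prime and every height, $T\simeq\S\langle\det\rangle$.
\end{theorem}
\begin{proof}
By Lemma~\ref{Additive}, the function $a\mapsto\psi^a\beta-a\beta$ is a homomorphism $\Z_p/\Z\to[T,M]$. Its source is $p$--divisible. Its target is a homotopy group of a $p$--complete spectrum, and so has no nonzero $p$--divisible subgroup. Hence $\psi^\gamma\beta=\gamma\beta$, and the composite $T\to C\to L$ lifts to $\S\langle\det\rangle$.

Since $\beta$ induces $I\to I/I^2$ in cohomology, the image of $K_*T\to K_*C$ is the line of primitives. This line injects into $K_*L$. The lift is thus nonzero on $K$--homology. Both its source and its target have $K$--homology of rank $1$, so it is an equivalence.
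\end{proof}

\section{Some open questions}

\subsection{Jets in the remaining dimensions}

Does $\cV_r$ have a functorial jet filtration when $(p+1)/2<r<p$? The first open case is $p=5$, $r=4$. The proof of Theorem~\ref{GeneralJets} leaves obstructions in the groups $\pi_{n-2}Q_n$ for $p-r<n<r$, and we do not know whether they can be made to vanish.

\subsection{Individual spaces}

Theorem~\ref{Sharp} obstructs a functor, but not the tangent spectrum of any one space: a wedge of $2$--spheres serves for $(\CP^\infty)^p$. Is there a formal variety $X$ for which no map $T\to\Sigma^\infty X$ realizes $I\to I/I^2$? The spaces $K(\Z_p,3)$ at heights $d>p$ are natural test cases.

\end{document}
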